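\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}[theorem]{Assertion}

\title{Annular ends of infinite type for harmonic functions:\\ three sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meeks and P\'erez showed that if a level set of a harmonic function on a hyperbolic annular end has finitely many ends, then these ends converge, the function has angular limits almost everywhere, and some complementary component of the level set is hyperbolic. We allow infinitely many ends, counted by a function $n(r)$, and find the exact growth of $n$ under which each conclusion survives. The three conditions are $\int\log^+n<\infty$, $\int n<\infty$ and $\sup n<\infty$. For every monotone majorant violating one of them we construct a counterexample. As an application, we determine how slowly the number of ends of a plane section of a hyperbolic, properly immersed minimal annulus in $\R^3$ can grow.

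\medskip
\noindent{\it Mathematics Subject Classification:} Primary 31A20, Secondary 30D40, 53A10.

\noindent{\it Key words and phrases:} Harmonic function, level set, angular limits, log log theorem, proper minimal surface.
\end{abstract}

\section{Introduction.}

Let $f$ be a nonconstant harmonic function on an annular end of a Riemann surface. We identify the end with $A(R,1)=\{R<|z|\le1\}$, where $0\le R<1$, and write $\partial_r=\{|z|=r\}$. Meeks and P\'erez~\cite{MP} say that the end has {\it finite type} for $f$ if some level set $f^{-1}(t_0)$ has finitely many ends. For $R=0$ they deduce that $df+i\,df^*$ is meromorphic at the origin. The converse is clear, so in that case their hypothesis cannot be weakened. From now on, $R>0$.

A {\it ray} is a properly embedded arc $[0,\infty)\to A(R,1)$; the ends of a level set are represented by rays. We call $t\in\R$ a {\it hyperbolic level} if the closure of some component of $\{f\ne t\}$ is hyperbolic, that is, carries a nonzero bounded harmonic function vanishing on its boundary. When $f^{-1}(t_0)$ has finitely many ends, Theorem~1.1 of~\cite{MP} gives three conclusions: each ray in $f^{-1}(t_0)$ converges to a point of $\partial_R$; $f$ has angular limits almost everywhere on $\partial_R$; and $t_0$ is a hyperbolic level.

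To measure level sets with infinitely many ends, define for $r\in(R,1)$
\[
n_t(r)=\min_\Gamma\ \#\bigl(\Gamma\cap f^{-1}(t)\bigr),
\]
where $\Gamma$ runs over the homotopically nontrivial, piecewise smooth Jordan curves in $\{R<|z|<r\}$. This function is finite and nonincreasing. It is bounded exactly when $f^{-1}(t)$ has finitely many ends. Indeed, $m$ disjoint rays in $f^{-1}(t)$ force $n_t\ge m$ near $R$, and the converse follows from Assertion~3.1 of~\cite{MP}.

\begin{theorem}\label{main}
Let $f\colon A(R,1)\to\R$ be a nonconstant harmonic function, and let $n=n_{t_0}$ for some $t_0\in\R$.
\begin{enumerate}
\item If $\int_R^1\log^+n(r)\,dr<\infty$, then every ray in every level set of $f$ converges to a point of $\partial_R$.
\item If $\int_R^1 n(r)\,dr<\infty$, then $f$ and its local conjugates $f^*$ have finite angular limits almost everywhere on $\partial_R$, and all levels but at most one are hyperbolic.
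\item If $n$ is bounded, then all levels are hyperbolic.
\end{enumerate}
\end{theorem}

Each of the three conditions is optimal, even against majorants with no regularity beyond monotonicity.

\begin{theorem}\label{sharp}
Let $\nu\colon(R,1)\to[1,\infty)$ be nonincreasing. In each of the following cases there is a nonconstant harmonic function $f$ on $A(R,1)$ which satisfies $n_0(r)\le\nu(r)$ for all $r$ near $R$ and has the stated properties.
\begin{enumerate}
\item If $\int_R^1\log\nu=\infty$: every level set contains a ray, and every such ray has all of $\partial_R$ as its limit set.
\item If $\int_R^1\nu=\infty$: $f$ is unbounded above and below on almost every radius, and no level is hyperbolic. Moreover, $f$ is the third coordinate of a proper conformal minimal immersion $A(R,1)\to\R^3$.
\item If $\nu$ is unbounded: the level $0$ is not hyperbolic.
\end{enumerate}
\end{theorem}

For finite type ends with zero flux, the conclusions in~\cite{MP} go back to Meeks and Rosenberg~\cite{MR}. When the flux is zero, the angular limits in item~2 of Theorem~\ref{main} also follow quickly from the argument principle and the Nevanlinna--Frostman theory~\cite{Ne}. When it is not, one must first rule out spiraling level curves, and we do this through item~1.

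The closest relative of item~1 is Hornblower's theorem~\cite{Ho} (see also~\cite{BV}). It states that a holomorphic function $F$ on the disk whose maximum modulus satisfies $\int\log^+\log^+M(r)\,dr<\infty$ belongs to the class of MacLane~\cite{Ma}, so that the level curves of $|F|$ end at points. Applying it to $e^{iF}$, in order to reach the level curves of $\Im F$, loses a logarithm. We avoid this loss by reflecting across the level curves themselves. The sharpness of Hornblower's condition was studied by Rippon~\cite{Ri}, and unbounded holomorphic functions that are bounded on a spiral go back to Valiron. The point of item~1 of Theorem~\ref{sharp} is the bound on $n_0$.

Morales~\cite{Mo} constructed the first proper conformal minimal immersion of the disk in $\R^3$; see Alarc\'on and L\'opez~\cite{AL} for arbitrary open Riemann surfaces. By Corollary~1.2 of~\cite{MP}, every plane section of such a disk has infinitely many ends. We obtain the exact rate.

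\begin{corollary}\label{cor}
Let $\nu\colon(R,1)\to[1,\infty)$ be nonincreasing. There exists a proper conformal minimal immersion $A(R,1)\to\R^3$ whose third coordinate satisfies $n_t\le\nu$ near $R$ for some $t$ if and only if $\int_R^1\nu=\infty$.
\end{corollary}

\section{Preliminaries on complex analysis.}

We use three classical theorems. The first can be found in~\cite{Ne,Po}, the second in~\cite[VII.D]{Ko} and the third in~\cite{Ru}.

\begin{theorem}[Fatou, Nevanlinna, Privalov]\label{FNP}
Let $F$ be holomorphic in a disk or a rectangle. If $\log^+|F|$ has a harmonic majorant, in particular if $F$ takes values in a halfplane, then $F$ has finite angular limits almost everywhere. Any holomorphic $F$ with angular limit $0$ on a set of positive measure is identically zero.
\end{theorem}

\begin{theorem}[Levinson, Sj\"oberg]\label{LS}
Let $M\colon(0,b)\to[e,\infty)$ be nonincreasing with $\int_0^b\log\log M<\infty$. The holomorphic functions $G$ on $(-a,a)\times(-b,b)$ with $|G(x+iy)|\le M(|y|)$ for $y\neq0$ are locally uniformly bounded.
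\end{theorem}

\begin{theorem}[Mergelyan]\label{Mer}
If $K\subset\C$ is compact with connected complement, then every function continuous on $K$ and holomorphic in its interior is a uniform limit of polynomials.
\end{theorem}

Away from $\partial_1$, a level set of $f$ is a locally finite graph without free vertices. By the maximum principle it contains at most one closed curve. Hence every noncompact level set contains a ray. The next lemma detects hyperbolic levels.

\begin{lemma}\label{hyp}
{\rm (a)} If each point of a set of positive measure in $\partial_R$ is the vertex of an angular sector on which $f\ne t$, then $t$ is hyperbolic.

{\rm (b)} If on almost every radius $f-t$ takes both signs arbitrarily near $\partial_R$, then $t$ is not hyperbolic.
\end{lemma}

\begin{proof}
The closure of a component $\Omega$ of $\{f\neq t\}$ is hyperbolic if and only if some bounded continuous subharmonic function $u\ge0$, $u\not\equiv0$, vanishes on $\partial_1$ and outside $\Omega$.

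In (a), choose a compact set of vertices, of positive measure and small diameter, for which the sectors have a fixed size. Their union contains a Lipschitz domain in which this set has positive harmonic measure, by the theorem of F.~and M.~Riesz. This harmonic measure, extended by zero, serves as $u$.

In (b), any such $u$ has radial limits almost everywhere by Littlewood's theorem, and they must be zero. Extend $u$ by zero to $|z|>1$. Dominated convergence and the submean property give $u\equiv0$.
\end{proof}

\section{The proof of Theorem~\ref{main}.}

Write $z=Re^{-i\zeta}$ with $\zeta=x+iy$, so that $y=\log(|z|/R)$. Let $\cC_y$ be the circle at height $y$, and put $N(y)=n(Re^y)$. On the universal cover,
\[
f-t_0=\Im F,\qquad F(\zeta)=\tau\zeta+H(\zeta),
\]
where $\tau\in\R$ and $H$ is holomorphic and $2\pi$-periodic. The letter $C$ denotes constants independent of $y$.

Fix a small $b>0$. Only finitely many components of $\{f\ne t_0\}$ meet $\cC_b$, and no relatively compact component lies in $\{y<b\}$. So some component $\Omega$ is not relatively compact. After decreasing $b$, we may assume that $\Omega$ meets $\cC_y$ for all $y\le b$. In particular, $f=t_0$ at only finitely many points of each of these circles.

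We will average the argument principle over real values, as in Cartan's identity, using the potential
\[
U(w)=\int_\R\log|w-v|\,\frac{dv}{\pi(1+v^2)}=\max_\pm\log|w\pm i|.
\]

\begin{assertion}\label{wind}
For each $y\in(0,b]$ there is $a\in[0,2\pi]$ such that
\[
-\int_a^{a+2\pi}\partial_y\bigl[U(F)\bigr](x+iy)\,dx\le\pi\bigl(N(y)+1\bigr).
\]
\end{assertion}

\begin{proof}
Let $\Gamma$ realize $N(y)$. Choose a simple arc $\beta\subset\Omega$ that crosses the annulus between $\cC_y$ and $\Gamma$. Cut this annulus along $\beta$ and lift it. We obtain a disk bounded by a segment $[a,a+2\pi]+iy$ and by a path on which $F$ is real at exactly $N(y)$ points.

For all but finitely many $v\in\R$, the function $F-v$ has no zeros on the boundary of this disk, and its argument changes by at most $\pi(N(y)+1)$ along the path. The number of zeros inside is nonnegative, so along the segment
\[
-\int_a^{a+2\pi}\partial_y\log|F-v|\,dx=\int_a^{a+2\pi}\partial_x\arg(F-v)\,dx\le\pi\bigl(N(y)+1\bigr).
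\]
Now average over $v$. Fubini's theorem applies because $\log|\Im F|$ is integrable on the segment.
\end{proof}

The point $a$ depends on $y$, and $U(F)$ is not periodic if $\tau\neq0$. We absorb the resulting error by Ahlfors' length--area method.

\begin{assertion}\label{growth}
For $y\le b/2$ we have $\log^+|H(x+iy)|\le Cy^{-1}\bigl(N(y/4)+y^{-1}\bigr)$.
\end{assertion}

\begin{proof}
Put $H^\#=|H'|/(1+|H|^2)$ and
\[
D(y)=\int_y^b\!\!\int_0^{2\pi}(H^\#)^2,\qquad S(y)=\int_y^bD,\qquad T(y)=\int_0^{2\pi}\log\sqrt{1+|H|^2}\,dx.
\]
Since $\Delta\log\sqrt{1+|H|^2}=2(H^\#)^2$, we have $T=2S+O(1)$. The function $F-\tau x=H+i\tau y$ is periodic, and
\[
m(y)=\int_0^{2\pi}U(F-\tau x)\,dx
\]
is locally Lipschitz with $m=T+O(1)$. Suppose $0\le x\le4\pi$ and $\Im F\ne0$, and let $\pm$ be the sign of $\Im F$. Then
\[
\bigl|\partial_yU(F)-\partial_yU(F-\tau x)\bigr|\le\frac{|\tau x|\,|F'|}{|F\pm i|\,|F-\tau x\pm i|}\le C(1+H^\#).
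\]
We may compute $m'(y)$ over the period given by Assertion~\ref{wind}. This yields $-m'\le C(1+N+\int_0^{2\pi}H^\#dx)$. Integrating and using the Cauchy--Schwarz inequality, we get
\[
S\le C_0\bigl(1+N+\sqrt D\,\bigr)\quad\text{on }(0,b].
\]
If $S(y)>2C_0(1+N(y/2))$, then $S\le2C_0\sqrt D$ on $[y/2,y]$ by monotonicity. There $(1/S)'=D/S^2\ge1/(4C_0^2)$, and so $S(y)\le8C_0^2/y$. In either case, $T(y)\le C(N(y/2)+1/y)$. To finish, apply the submean inequality to $\log^+|H|$ on the disk of radius $y/2$ about $x+iy$.
\end{proof}

\begin{assertion}\label{land}
Item~1 of Theorem~\ref{main} holds.
\end{assertion}

\begin{proof}
Suppose that a ray in $f^{-1}(t)$ does not converge. Along its lift, $x$ is either unbounded or has two finite limit values. Translating subarcs by multiples of $2\pi$ if necessary, we find a rectangle $Q=(x_1,x_2)\times(0,b/2)$ and crosscuts $\gamma_k$ joining its vertical sides, such that $\max_{\gamma_k}y\to0$ and $G=F-i(t-t_0)$ is real on each $\gamma_k$. By Assertion~\ref{growth} and the hypothesis, $|G|\le M(y)$ on $Q$, where $M$ is nonincreasing and $\int_0\log\log M<\infty$.

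Let $Q_k$ be the part of $Q$ above $\gamma_k$, and let $\zeta_0$ be the center of $Q$. Let $\psi_k\colon\D\to Q_k$ and $\psi\colon\D\to Q$ be the Riemann maps sending $0$ to $\zeta_0$ with positive derivative. By Carath\'eodory's theorems, they extend to homeomorphisms of the closures and $\psi_k\to\psi$ locally uniformly.

Pass to a subsequence so that the arcs $J_k=\psi_k^{-1}(\gamma_k)$ converge to a closed arc $J$, and let $I$ be the bottom side of $Q$. The maximum principle gives the inequality of harmonic measures $\omega(\cdot,I,Q)\le\omega(\cdot,\gamma_k,Q_k)$ on $Q_k$. In the limit, $\omega(\cdot,\psi^{-1}(I),\D)\le\omega(\cdot,J,\D)$, so $\psi^{-1}(I)\subset J$. Hence some open arc $J'\subset\psi^{-1}(I)$ lies in $J_k$ for all large $k$.

The function $G\circ\psi_k$ is real on $J'$, so it extends across $J'$ by reflection. Harnack's inequality for the positive harmonic function $\Im\psi_k$ gives
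\[
\Im\psi_k(w)\ge\frac b4\cdot\frac{1-|w|}{1+|w|}.
\]
Therefore, on both sides of $J'$, the extended functions satisfy
\[
|G\circ\psi_k(e^{i\xi})|\le M\Bigl(\frac b4\tanh\frac{|\Im\xi|}2\Bigr).
\]
By Theorem~\ref{LS} they form a normal family near $J'$. So $G\circ\psi$ extends holomorphically across $J'$ and is real there. Consequently $G$ extends by reflection across the interval $\psi(J')$.

Choose a point of this interval where $G'\ne0$. Near that point, $G$ is real only on the real axis. But the arcs $\gamma_k$ accumulate at the point, a contradiction.
\end{proof}

\begin{assertion}\label{ang}
Item~2 of Theorem~\ref{main} holds.
\end{assertion}

\begin{proof}
We first show that $F$ has finite angular limits almost everywhere on $\R$. If $f$ is bounded above or below, this follows from Theorem~\ref{FNP}. Otherwise $f^{-1}(t_0+1)$ is noncompact and contains a ray $\alpha$. By Assertion~\ref{land}, a lift of $\alpha$ converges to some $a\in\R$. Given $\ve>0$, shorten $\alpha$ so that this lift starts at a height $b'<b$ and then stays in $\{|x-a|<\ve,\ y<b'\}$. Let
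\[
Q=(a+\ve,a+2\pi-\ve)\times(0,b').
\]

For $y<b'$ let $\Gamma$ realize $N(y)$. Cut the annulus between $\cC_{b'}$ and $\Gamma$ along an initial piece of $\alpha$. The resulting disk has a lift containing $Q_y=Q\cap\{\Im\zeta\ge y\}$, and $F$ is real at no more than $N(y)+C$ points of its boundary. By the argument principle, all but finitely many real values are taken at most $N(y)+C$ times in $Q_y$.

Averaging over these values, we see that the Riesz measure $\mu$ of $U(F)$ satisfies $\mu(Q_y)\le N(y)+C$. Hence $\int_Q\Im\zeta\,d\mu<\infty$. The Green potential of $\mu$ in $Q$ therefore converges, and $U(F)\ge\log^+|F|$ has a harmonic majorant in $Q$. Apply Theorem~\ref{FNP} and let $\ve\to0$.

Finally, by Lemma~\ref{hyp}(a), a level $t$ is hyperbolic unless the angular limit of $f$ equals $t$ almost everywhere. This happens for at most one $t$.
\end{proof}

It remains to prove item~3. Let $n$ be bounded. By the last paragraph we need only consider a value $t$ that is the angular limit of $f$ almost everywhere. Since $f^{-1}(t_0)$ has finitely many ends and each converges, it misses some half-disk centered on $\R$. We may assume $f>t_0$ there. Then $f-t$ is bounded below on the half-disk, with angular limits $0$ almost everywhere on its diameter. Near a smaller interval $I$, the Herglotz representation gives
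\[
F(\zeta)-i(t-t_0)=\int\frac{d\mu(s)}{s-\zeta}+F_1(\zeta),
\]
where $\mu\ge0$ is a finite measure on $\R$, and $F_1$ is holomorphic across $I$ and real on $I$. By dominated convergence and Fatou's lemma, $(f-t)/y$ has at each $x\in I$ the angular limit
\[
\ell(x)=\int\frac{d\mu(s)}{(s-x)^2}+F_1'(x)\in(-\infty,\infty].
\]
Where $\ell(x)$ is finite, it is also the angular limit of $F'$. So $\ell\ne0$ almost everywhere by Theorem~\ref{FNP}, and $t$ is hyperbolic by Lemma~\ref{hyp}(a). This proves Theorem~\ref{main}.

\section{The proof of Theorem~\ref{sharp}.}

We construct the examples on the whole unit disk of the variable $w=R/z=e^{i\zeta}$, so that $y=-\log|w|$. We regard $\nu$ as a function of $y$ and write $N(y)=n_0(Re^y)$. In all three cases $\nu$ is unbounded. Put
\[
s(m)=\tfrac12\sup\{y\mid\nu(y)\ge m\}.
\]
Then $s$ is positive, nonincreasing and tends to $0$, and $\nu(y)\ge m$ whenever $y\le s(m)$. If $\int\nu=\infty$, then $\sum_js(2j)=\infty$. If $\int\log\nu=\infty$, then $\sum_ks(\Lambda^{2k})=\infty$ for every $\Lambda>1$.

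\subsection{Spiraling level sets.}

We will build an infinite product that tends to $0$ along a spiral staircase. Each factor deals with one step and multiplies the degree by a bounded amount. The model for a step is the union $Y$ of the sets
\[
Y_1=\{\Re u\le-1\}\cup\{|u|\ge5\}\cup\{\infty\},\quad Y_2=[-1,1]+i,\quad Y_3=[1,3]\times[0,1].
\]
The complement of $Y$ is connected and contains $-i$. Let $g_0$ be the continuous function equal to $1$ on $Y_1$, to $i-u$ on $Y_2$ and to $-1$ on $Y_3$. Apply Theorem~\ref{Mer}, in the variable $1/(u+i)$, to the nowhere vanishing function $g_0(u)(u+i)/(u-i)$. We obtain a rational function $g$, with its only pole at $-i$, such that $|g-g_0|\le|g_0|/10$ on $Y$.

For $d>0$ let $\chi_d(u)=\tan(du/2)/\tanh(d/2)$. This map preserves the upper halfplane, fixes $i$, and tends to the identity locally uniformly as $d\to0$. Also $|\chi_d(u)|\ge c\min(|u|,1/d)$ for $|\Re u|\le\pi/d$, with an absolute constant $c>0$. So for all small $d$,
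\begin{equation}\label{model}
|g\circ\chi_d-g_0|\le|g_0|/5\quad\text{on }Y\cap\{\Im u\ge0,\ |\Re u|\le\pi/d\}.
\end{equation}

Next consider the polynomials
\[
\Theta_L(v)=\int_{-1}^v(1-\xi^2)^L\,d\xi\Big/\int_{-1}^1(1-\xi^2)^L\,d\xi,\qquad L\geq1.
\]
The denominator is at least $2/(L+1)$. If $|\xi\mp1|\le1/5$, then $|1-\xi^2|\le11/25$. If $|\xi-p|\le|p|/5$ for some $p\in[-1,1]$, then $|1-\xi^2|\le1$. Integrating along segments from $1$, $-1$ and $0$ respectively, we find
\begin{equation}\label{theta}
\begin{aligned}
|\Theta_L(v)-1|&\le2^{-L}&&\text{if }|v-1|\le1/5,\\
|\Theta_L(v)|&\le2^{-L}&&\text{if }|v+1|\le1/5,\\
|\Theta_L(v)|&\le2L&&\text{if }|v-p|\le|p|/5\text{ for some }p\in[-1,1].
\end{aligned}
\end{equation}
Since $g$ is bounded on the upper halfplane, $|\Theta_L\circ g|\le C_1^L$ there for some $C_1>1$. Fix an integer $\Lambda\ge4$ with $C_1^{1/(\Lambda-1)}\le\sqrt2$. Put $L_k=\Lambda^k$ and $\ve_k=2^{-L_k/2}$, so that $\sum\ve_k<1$.

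Assume $\int\log\nu=\infty$. From the sequence $s(\Lambda^{2k})/5$, which has divergent sum, extract a subsequence $d_1\ge d_2\ge\cdots$ of terms small enough for \eqref{model}. Choose it to consist of infinitely many consecutive blocks, each with sum in $[1/8,1/4]$, with a drop by a factor of at least $5$ between blocks. Then $5d_k\le s(\Lambda^{2k})$ and $\sum d_k=\infty$.

Let $x_1=0$ and $x_{k+1}=x_k+d_k+d_{k+1}$. Let $\Sigma$ be the staircase formed by the segments $T_k=[x_k-d_k,x_k+d_k]+id_k$ and the vertical segments $V_k$ joining $T_k$ to $T_{k+1}$. By the choice of blocks, the points of $\Sigma$ with $x<x_k-\pi$ have $y\ge5d_k$. Define $\Phi_0=1$ and
\[
\Phi_k=\Phi_{k-1}\cdot(\Theta_{L_k}\circ g\circ\chi_{d_k})\Bigl(\frac{\zeta-x_k}{d_k}\Bigr).
\]
Then $\Phi_k$ is a rational function of $w$ of degree at most $C\Lambda^k$, and $|\Phi_{k-1}|\le2^{L_k/2}$ on $\D$. From \eqref{model} and \eqref{theta} we obtain:
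\begin{itemize}
\item $|\Phi_k-\Phi_{k-1}|\le\ve_k$ on $\{y\ge5d_k\}$ and on the part of $\Sigma$ preceding $T_k$;
\item $|\Phi_k|\le\ve_k$ on $V_k\cup T_{k+1}$;
\item $|\Phi_{k+1}|\le2L_{k+1}\ve_k$ on $T_{k+1}$.
\end{itemize}
So $\Phi=\lim\Phi_k$ is holomorphic in $\D$, is nonzero at $w=0$, and tends to $0$ along $\Sigma$.

\begin{assertion}
For almost every $c\in\R$, the function $f=\Re\Phi-c$ satisfies item~1 of Theorem~\ref{sharp}.
\end{assertion}

\begin{proof}
Call a ray a {\it spiral} if $x\to+\infty$ along it. Since $\Sigma$ is a spiral, every angular limit of $\Phi$ is $0$. By Theorem~\ref{FNP}, $\Re\Phi$ is unbounded above and below, so each of its level sets contains a ray. A ray that eventually avoids a spiral is trapped between two consecutive lifts of it, and so is itself a spiral. Thus the rays at nonzero levels of $\Re\Phi$ are spirals, because they eventually avoid $\Sigma$. The rays at level $0$ are spirals because they avoid these.

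It remains to count. Let $q_k(c)$ be the number of solutions of $\Re\Phi=c$ on the circle $y=5d_{k+1}$. On a circle, the real part of a rational function of degree $m$ is either constant or takes each value at most $2m$ times. So on our circle $\Re(\Phi-\Phi_k)$ has total variation at most $C\sum_{j>k}\Lambda^j\ve_j\le C$, and its modulus is at most $1$. Therefore
\[
\int_\R\frac{q_k(c)}{1+c^2}\,dc=\int_0^{2\pi}\frac{|\partial_x\Re\Phi|}{1+(\Re\Phi)^2}\,dx\le3\int_0^{2\pi}\frac{|\partial_x\Re\Phi_k|}{1+(\Re\Phi_k)^2}\,dx+C\le C\Lambda^k.
\]
It follows that $\sum_k\Lambda^{-2k}q_k(c)<\infty$ for almost every $c$. For such $c$, large $k$ and $5d_{k+1}<y\le5d_k$, we get $N(y)\le q_k(c)\le\Lambda^{2k}\le\nu(y)$.
\end{proof}

\subsection{Failure of angular limits.}\label{sec:B}

The remaining examples are limits of Poisson integrals $P[\sigma]$ of step functions. We will use the following elementary fact. Near a point where $\sigma$ jumps between a negative and a positive value, $P[\sigma]$ has exactly one zero on $\cC_y$ for all small $y$, and this zero is simple. Indeed, if the jump is at $x=0$, then $\partial_xP[\sigma]=cy/(x^2+y^2)+O(y)$ nearby, with $c\neq0$.

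In both constructions, each new function can be taken arbitrarily close to the previous one on any compact subset of $\D$. We always take it so close that the sequence converges and that the $C^1$-open conditions already imposed along compact curves hold for the limit.

For an arc $I\subset\partial\D$ of length $|I|\le1$, let $\omega_I$ be its harmonic measure and $c_I$ its midpoint. Let $\delta I$ be the concentric arc of length $\delta|I|$, and put $B_I=\{w\in\D\mid|w-c_I|<\eta|I|\}$. Fix absolute constants $\eta<1/10$ and then $\delta<\eta/2$ so small that
\begin{equation}\label{poisson}
\omega_I\ge0.99\ \text{ on }\overline{B_I},\qquad\omega_{\delta I}\le0.01\,\omega_I\ \text{ on }\D-B_I.
\end{equation}
This is possible because the Poisson formula gives $1-\omega_I\le C\eta$ on $B_I$, and $\omega_{\delta I}\le\delta(1+2/\eta)^2\omega_I$ off $B_I$. The {\it lens}
\[
S_I=\{w\in\D\mid 1/4\le\omega_{\delta I}(w)\le3/4\}\subset B_I
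\]
reaches $\partial\D$ nontangentially at two {\it vertices}, the end points of $\delta I$. Put $\kappa=1/(1-2\delta)$, so that $1<\kappa<e^{1/8}$.

Assume $\int\nu=\infty$. We define step functions $\sigma_k$ with values $\pm1$ and decreasing heights $y_k\le e^{-k}$, starting from $\sigma_0=1$ and $y_1=1/e$. We write $u_k=P[\sigma_k]$ and $f_k=\kappa^ku_k$.

At step $k$, partition $\partial\D$ into finitely many arcs $I$, the arcs of {\it generation} $k$. We require that their end points include those of all earlier arcs $I$ and $\delta I$. Obtain $\sigma_k$ from $\sigma_{k-1}$ by changing its sign on each new $\delta I$. Number the arcs of all generations consecutively as $I_1,I_2,\dots$. Since $\sum_j\min(s(2j),\ve)=\infty$ for every $\ve>0$, we can arrange that
\[
|I_j|\le s(2j)
\]
while making the $k$th partition as fine as we like. The functions $\kappa\sigma_k$ and $\sigma_{k-1}$ have the same mean on each new arc. So we may require that $|f_k-f_{k-1}|\le2^{-k}$ on $\{y\ge y_k\}$ and that the new sets $\overline{B_I}$ lie in $\{y<y_k\}$. By \eqref{poisson}, these sets are disjoint from each other and from the closures of all earlier lenses.

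Now choose $y_{k+1}$ so small that the following hold, where the lenses are those of generation at most $k$.
\begin{enumerate}
\item[(i)] Every lens meets $\{y>y_{k+1}\}$.
\item[(ii)] On $\cC_{y_{k+1}}$, the function $u_k$ has one simple zero near each vertex and no other zeros. Also $\sigma_k(x)u_k(x+iy_{k+1})>1/2$ outside a set of $x$ of measure less than $2^{-k}$.
\item[(iii)] $|u_k|\ge0.4$ on the part of $\{y\le y_{k+1}\}$ outside the lenses.
\end{enumerate}
Condition (iii) can be met because $u_k=\pm(1-2\omega_{\delta I})+o(1)$ at a vertex of $S_I$, while $|u_k|\to1$ at all other boundary points. Let $f=\lim f_k$.

\begin{assertion}\label{exB}
For small $y$ we have $N(y)\le\nu(y)$ and $|f|\le2y^{-1/8}$. Outside the union of the lenses, $|f|\to\infty$ as $y\to0$. On almost every radius $f$ is unbounded above and below, and no level is hyperbolic.
\end{assertion}

\begin{proof}
If $I$ has generation $k$, then \eqref{poisson} gives
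\begin{equation}\label{inB}
|u_k|\ge|1-2\omega_{\delta I}|-0.02\quad\text{on }\overline{B_I}\cap\D.
\end{equation}
In particular, $|u_k|\ge0.96$ on $\D\cap\partial B_I$.

Given $j$, let $k$ be the generation of $I_{j+1}$. Let $\Gamma_j$ be the Jordan curve that follows $\cC_{y_{k+1}}$ but makes a detour along $\partial B_{I_i}$ for each $i>j$ of generation $k$. It lies in $\{y\le s(2j+2)\}$, because $B_I\subset\{y<|I|\}$. On $\Gamma_j$ the function $u_k$ has exactly $2j$ zeros, all simple, so the same holds for $f$. Hence $N(y)\le2j\le\nu(y)$ for $s(2j+2)<y\le s(2j)$.

Outside the sets $B_I$ of generation $k$ we have $|u_k-u_{k-1}|\le2\sum\omega_{\delta I}\le0.02$. Together with (iii) for $u_{k-1}$ and \eqref{inB}, this shows that $|u_k|\ge1/3$ on the part of $\{y\le y_k\}$ outside the lenses. On $\{y_{k+1}\le y\le y_k\}$ we have $|f-f_k|\le1$. So there $|f|\le\kappa^k+1\le2y^{-1/8}$, and $|f|\ge\kappa^k/3-1$ outside the lenses.

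Finally, the events $\{\sigma_k\ne\sigma_{k-1}\}$ are independent and have probability $\delta$. By the Borel--Cantelli lemmas and (ii), for almost every $x$ the sign $\sigma_k(x)$ changes infinitely often, and $\sigma_k(x)f(x+iy_{k+1})\ge\kappa^k/2-1$ for large $k$. Lemma~\ref{hyp}(b) then applies to every level.
\end{proof}

The next assertion completes the proof of item~2. We keep one coordinate fixed and alter the remaining Weierstrass data by polynomial approximation. Alarc\'on and Fern\'andez~\cite{AF} used this device to obtain complete surfaces with a prescribed coordinate.

\begin{assertion}\label{minimal}
The function $f$ is the third coordinate of a proper conformal minimal immersion $\D\to\R^3$.
\end{assertion}

\begin{proof}
Write $f=\Re h$ with $h$ holomorphic. By Assertion~\ref{exB}, $|h'|\le C(1-|w|)^{-9/8}$. For any holomorphic function $\phi$ on $\D$,
\[
X=\Re\int_0^w\Bigl(\tfrac12(e^\phi-h'^2e^{-\phi}),\ \tfrac i2(e^\phi+h'^2e^{-\phi}),\ h'\Bigr)dw+(0,0,f(0))
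\]
is a conformal minimal immersion with third coordinate $f$. Denote its first coordinate by $X_1^\phi$. It suffices to find $\phi$ such that $X_1^\phi\to+\infty$ as $|w|\to1$ within the union of the lenses.

Let $K_k$ be the union of the disk $\{y\ge y_{k+1}\}$ and the closed lenses of generation at most $k$. It is connected by (i). Starting from $\phi_0=0$, we construct functions
\[
\phi_k=\text{polynomial}-\tfrac32\sum_a\log(1-\bar aw),
\]
where $a$ runs over the vertices in $K_k$. We require that $X_1^{\phi_k}>0$ on the lenses in $K_k$, and that each number $\lambda_a=\lim_{w\to a}a(1-\bar aw)^{3/2}e^{\phi_k(w)}$ satisfy $|\arg\lambda_a|<\pi/4$.

Within a lens and near its vertex $a$, we have $h'^2e^{-\phi_k}=O(|w-a|^{-3/4})$, which is integrable. Hence
\begin{equation}\label{vertex}
X_1^{\phi_k}=\Re\bigl[(\lambda_a+o(1))(1-\bar aw)^{-1/2}\bigr]\asymp|w-a|^{-1/2}.
\end{equation}
Integrating along paths in $K_k$, we obtain a constant $C_k$ with the following property. If $|\phi-\phi_k|\le\ve\le1$ on $K_k$, then
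\begin{equation}\label{stable}
|X_1^\phi-X_1^{\phi_k}|\le C_k\,\ve\,X_1^{\phi_k}\quad\text{on the lenses in }K_k.
\end{equation}

Suppose $\phi_{k-1}$ is given. Let $\widehat K$ be the union of $K_{k-1}$ and its bounded complementary components. Each closed lens $\overline{S_I}$ of generation $k$ misses $\widehat K$, since it misses $K_{k-1}$ and reaches $\partial\D$. Join it to $\widehat K$ by a segment $\ell_I$ of the radius $[0,c_I]$ that meets these two sets only at its end points. The sets $\ell_I\cup\overline{S_I}$ lie in disjoint sectors, so their union $K$ with $\widehat K$ has connected complement.

Let $\rho=-\frac32\sum\log(1-\bar aw)$, summed over the new vertices. We define a continuous function $q$ on $K$, and write $\widetilde\phi=\phi_{k-1}+\rho+q$. On $\widehat K$, put $q=-\rho$. On each new lens, let $q$ be an affine function that makes $\lambda_a=1$ at both vertices. By \eqref{vertex}, $X_1^{\widetilde\phi}$ is then bounded below on that lens, and it is determined there up to an additive constant.

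Extend $q$ over $\ell_I$ so that $e^{\widetilde\phi}dw>0$ on a subsegment oriented towards $S_I$. Then add to $q$ a nonnegative bump function supported in that subsegment. If the bump is large enough, the function $X_1^{\widetilde\phi}$, defined by integration within $K$, is at least $k+1$ on $S_I$.

By Theorem~\ref{Mer}, approximate $q$ on $K$ by a polynomial $p$, and set $\phi_k=\phi_{k-1}+\rho+p$. Estimate \eqref{stable} also holds for $\widetilde\phi$ on $K$, with the same proof. So a close enough approximation preserves the conditions on the $\lambda_a$ and gives:
\begin{itemize}
\item $|\phi_k-\phi_{k-1}|\le2^{-k}$ on $K_{k-1}$;
\item $X_1^{\phi_k}\ge(1-2^{-k})X_1^{\phi_{k-1}}$ on the earlier lenses;
\item $X_1^{\phi_k}\ge k$ on the new lenses.
\end{itemize}
Let $\phi=\lim\phi_k$. On a lens of generation $k$ we have $X_1^\phi\ge\frac12X_1^{\phi_k}$, which is at least $k/2$ and tends to $+\infty$ at both vertices. Since each generation is finite, $X$ is proper.
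\end{proof}

\subsection{An exceptional level.}

\begin{assertion}
Item~3 of Theorem~\ref{sharp} holds.
\end{assertion}

\begin{proof}
We construct successively finer partitions of $\partial\D$ into arcs, and step functions $\sigma_k$ that are constant and nonzero on the arcs of the $k$th partition. Start with $\sigma_0=1$, and let $m_k$ be the number of sign changes of $\sigma_k$.

At step $k$, divide the middle half of each arc of the previous partition into $2p$ equal arcs, colored alternately black and white. For $\theta\ge0$, let $\sigma^\theta$ equal $2\sigma_{k-1}$ on the white arcs, $-\theta\sigma_{k-1}$ on the black arcs, and $\sigma_{k-1}$ elsewhere. As $p\to\infty$, $P[\sigma^0]\to P[\sigma_{k-1}]$ locally uniformly.

Every black arc is adjacent to a white arc of the same length. So, near a closed black arc on which $\sigma_{k-1}$ has sign $\pm$, the Poisson formula gives
\[
\pm P[\sigma^0]\ge(cp-C)\,y,
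\]
with $c>0$ and $C$ independent of $p$. Fix a large $p$. Then $P[\sigma^0]$ has the sign of $\sigma_{k-1}$ near every point of $\partial\D$ other than the $m_{k-1}$ sign changes of $\sigma_{k-1}$.

The number $m_k$ of sign changes of $\sigma^\theta$ is the same for all $\theta>0$. Choose $y_k$, less than half the previous height, so small that:
\begin{itemize}
\item $\nu(y_k)\ge m_k$;
\item $P[\sigma^0]$ has exactly $m_{k-1}$ zeros on $\cC_{y_k}$, all simple;
\item $P[\sigma^0](x+iy_k)$ has the sign of $\sigma_{k-1}(x)$ outside a set of $x$ of measure less than $2^{-k}$.
\end{itemize}
Then put $\sigma_k=\sigma^\theta$, with $\theta>0$ so small that the last two properties persist.

The limit $f=\lim P[\sigma_k]$ satisfies $N(y)\le m_k\le\nu(y)$ for $y_{k+1}<y\le y_k$. The black sets of the successive steps are independent events of probability $1/4$. By the Borel--Cantelli lemmas, $f$ changes sign infinitely often on almost every radius. By Lemma~\ref{hyp}(b), the level $0$ is not hyperbolic.
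\end{proof}

This completes the proof of Theorem~\ref{sharp}.

\section{The proof of Corollary~\ref{cor}.}

If $\int\nu=\infty$, the immersion is provided by item~2 of Theorem~\ref{sharp}. For the converse we follow~\cite{MP} and use the next result.

\begin{theorem}[Collin, Kusner, Meeks, Rosenberg~\cite{CKMR}]\label{ckmr}
A minimal surface with boundary that is properly immersed in $\R^3$ and lies in a closed halfspace is parabolic.
\end{theorem}

Suppose that $X\colon A(R,1)\to\R^3$ is a proper conformal minimal immersion, and that its third coordinate $x_3$ satisfies $\int n_{t_0}<\infty$ for some $t_0$. Since $A(R,1)$ is hyperbolic, Theorem~\ref{ckmr} shows that $x_3$ is not constant. By item~2 of Theorem~\ref{main}, there is a hyperbolic level $t$ which is a regular value of both $x_3$ and $x_3|_{\partial_1}$. The closure of some component of $\{x_3\ne t\}$ is then a hyperbolic minimal surface, properly immersed in a halfspace. This contradicts Theorem~\ref{ckmr} and proves the corollary.

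\end{document}
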